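\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\ex}{\mathrm{ex}}

\title{A short proof of the Tur\'an formula for two vertex-disjoint odd paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tur\'an number $\ex(n,H)$ is the largest size of an $H$-free graph with $n$ vertices.
In 2025, Dong, Ning, Yuan and Zhang found its value for every $n$ when $H$ consists of two
vertex-disjoint paths whose orders are odd and at least five. Their proof goes through a new
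stability version of Kopylov's theorem on cycles. We give a short proof of the full result
that needs no stability theorem. The classical bounds of Erd\H{o}s--Gallai and Kopylov reduce
the problem to connected graphs of circumference exactly $|V(H)|-2$, and these graphs are
handled by one degree count.
\end{abstract}

\section{Introduction}

A graph is \emph{$H$-free} if none of its subgraphs is isomorphic to $H$. The largest number
of edges that an $H$-free graph with $n$ vertices can have is the \emph{Tur\'an number}
$\ex(n,H)$. We write $P_k$ for the path with $k$ vertices, and call it odd or even according
to the parity of $k$. In 1959, Erd\H{o}s and Gallai \cite{EG} showed that
$\ex(n,P_k)\le (k-2)n/2$. The exact value was found in the 1970s by Faudree and Schelp and by
Kopylov.

\begin{theorem}[\cite{FS,Kop}]\label{thm:path}
If $k\ge 3$ and $n=q(k-1)+r$ with $q\ge0$ and $0\le r\le k-2$, then
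$\ex(n,P_k)=q\binom{k-1}{2}+\binom r2$.
\end{theorem}

For disjoint unions of paths and large $n$, the problem was solved by Bushaw and Kettle
\cite{BK} and by Lidick\'y, Liu and Palmer \cite{LLP}. When $n$ is arbitrary, several
constructions compete, and the next two definitions record their sizes. Here $\cup$ denotes
disjoint union, $\vee$ denotes join, and $\overline{K}_j$ is the edgeless graph with $j$ vertices.

\begin{definition}
For $k\ge \ell\ge 3$, put
\[
c(n,k,\ell)=\binom{k-1}{2}+\ex(n-k+1,P_\ell)
\]
if $n\ge k$, and $c(n,k,\ell)=\binom n2$ otherwise. Theorem~\ref{thm:path} makes this number
explicit.
\end{definition}

\begin{definition}
For $k\ge 2t$ and $n\ge k-t$, let $H(n,k,t)=K_t\vee(K_{k-2t}\cup\overline{K}_{n-k+t})$. Its
number of edges is
\[
h(n,k,t)=\binom{k-t}{2}+t(n-k+t).
\]
\end{definition}

Yuan and Zhang \cite{YZ} conjectured a formula, valid for all $n$, for the Tur\'an number of
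a disjoint union of paths. They proved it when at most one of the paths is odd, and also for
$P_{2\ell+1}\cup P_3$. The graph $P_5\cup P_5$ was treated by Bielak and Kieliszek \cite{BiK}
and independently by Yuan and Zhang, and $P_7\cup P_7$ by Lan, Qin and Shi \cite{LQS}. Dong,
Ning, Yuan and Zhang finished the case of two paths with the following theorem. Our purpose
is to give it a simpler proof.

\begin{theorem}[Dong, Ning, Yuan and Zhang \cite{DNYZ}]\label{thm:main}
For all odd $k_1\ge k_2>3$ and all $n\ge k_1+k_2$,
\[
\ex(n,P_{k_1}\cup P_{k_2})=\max\Big\{c(n,k_1+k_2,k_2),\ \ex(n,P_{k_1}),\
h\big(n,k_1+k_2-2,\lfloor \tfrac{k_1}{2}\rfloor+\lfloor \tfrac{k_2}{2}\rfloor-1\big)\Big\}.
\]
\end{theorem}

\begin{remark}
For $n<k_1+k_2$ the Tur\'an number is trivially $\binom n2=c(n,k_1+k_2,k_2)$, so every $n$ is
covered. In \cite{DNYZ} the first term is written $c(n,k_1,k_2)$; the value it has in the proof
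there is the one displayed above.
\end{remark}

The proof in \cite{DNYZ} is, to our knowledge, the only earlier one. It adds a dominating
vertex and then establishes a stability version of Kopylov's theorem, in which three special
graphs are forbidden along with the long cycles. That step needs a refinement of P\'osa's
lemma, an inequality of Yuan, a theorem of Fan, and a detailed study of the paths in the
special graphs. None of these is used here. Theorem~\ref{thm:path} serves only to evaluate the
formula, and our proof quotes just the two classical edge bounds for graphs without long cycles.

\medskip
\noindent{\bf Our approach.}
Write $k_1+k_2=2s+2$. The last term in Theorem~\ref{thm:main} is $h(n,2s,s-1)$, and this same
term appears in Kopylov's bound for $2$-connected graphs of circumference less than $2s$. We
therefore apply that bound to a block of the given connected graph, without adding a vertex.
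Cycles longer than $2s$ are easily excluded, so only circumference $2s$ remains. This is where
the difficulty lies. For example, the graphs
\[
K_s\vee\overline K_{n-s},\qquad K_{s-1}\vee(P_3\cup\overline K_{n-s-2}),\qquad
K_{s-1}\vee(P_2\cup P_2\cup\overline K_{n-s-3})
\]
have circumference $2s$, contain no $P_{2s+2}$, and have more than $h(n,2s,s-1)$ edges. They
correspond to the three special graphs of \cite{DNYZ}. We never have to recognise such graphs.
It is enough to show that if one vertex outside a cycle of length $2s$ has degree at least
$s-1$, then all other outside vertices have degree at most $s-3$. A degree count does the rest.

Several ingredients are borrowed. The passage from connected graphs to all graphs follows
\cite{YZ,DNYZ}. The count uses Ore's degree-sum argument \cite{Ore}, applied to the successors
of the neighbours of an outside vertex, a set familiar from Chv\'atal and Erd\H{o}s \cite{CE}.
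Yuan and Zhang \cite{YZ} made a related count along a path for $P_{2\ell+1}\cup P_3$. Chen and
Zhang \cite{CZ} used the vertices outside a longest cycle to find disjoint paths under a
minimum degree condition.

\medskip
\noindent{\bf Organisation.}
Section~\ref{sec:tools} states the two quoted theorems and our key lemma
(Lemma~\ref{lem:key}). Section~\ref{sec:prop} contains two numerical propositions. We deduce
Theorem~\ref{thm:main} in Section~\ref{sec:main} and prove the key lemma in
Section~\ref{sec:key}.

\section{Three tools on cycles}\label{sec:tools}

Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$ and $d(v)$ for the
degree of $v$ in $G$. The \emph{circumference} of $G$ is the greatest length of a cycle in $G$,
or $0$ if $G$ is a forest. For the rest of the paper, fix integers $a\ge b\ge 2$ and put
\[
k_1=2a+1,\qquad k_2=2b+1,\qquad F=P_{2a+1}\cup P_{2b+1},\qquad s=a+b\ge 4.
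\]
We also use the abbreviations
\[
N=\binom{2s+1}{2},\qquad h(n)=h(n,2s,s-1)=(s-1)n-\binom s2+1,\qquad M(n)=\max\{N,h(n)\}.
\]

\begin{observation}\label{obs}
A connected $F$-free graph with at least $2s+2$ vertices contains no $P_{2s+2}$ and no cycle
longer than $2s$.
\end{observation}

Indeed, $P_{2s+2}$ contains $F$. A cycle longer than $2s+1$ contains $P_{2s+2}$, and so does a
cycle of length $2s+1$ together with an edge leaving it.

The first two tools are classical. For the second, see also \cite[Theorem 1.3]{FKLV}.

\begin{theorem}[Erd\H{o}s and Gallai \cite{EG}]\label{thm:EG}
Let $\ell\ge2$. A graph with $n\ge 1$ vertices and circumference at most $\ell$ has at most
$\ell(n-1)/2$ edges.
\end{theorem}

\begin{theorem}[Kopylov \cite{Kop}]\label{thm:Kop}
Let $n\ge k\ge5$. A $2$-connected graph with $n$ vertices and circumference less than $k$ has
at most $\max\{h(n,k,2),\,h(n,k,\lfloor (k-1)/2\rfloor)\}$ edges.
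\end{theorem}

The third tool is proved from first principles in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $G$ be a connected $F$-free graph with $n\ge 2s+2$ vertices. If $G$ has a cycle of length
$2s$, then $e(G)\le M(n)$.
\end{lemma}

\section{A definition and two propositions}\label{sec:prop}

In this section $n\ge 2s+2$. To compare an edge count with $M(n)$, we interpolate between its
two terms.

\begin{definition}\label{def:L}
Let $m=n-2s-1$ and
\[
L(x)=N+xm-\frac{x(s+4)+4}{2}.
\]
\end{definition}

\begin{proposition}\label{prop:L}
{\rm (i)} $L(x)\le M(n)$ for $0\le x\le s-1$.\quad {\rm (ii)} $(s+1)n/2\le M(n)$.
\end{proposition}

\begin{proof}
The function $L$ is affine and $L(0)<N$. Since $h(2s+1)=N-s(s+3)/2$, we also have
$L(s-1)=h(2s+1)+(s-1)m=h(n)$. This gives (i). For (ii), note that
\[
2h(n)-(s+1)n=(s-3)n-(s-2)(s+1)\ge (s-4)(s+1)\ge0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:g}
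If $s+2\le \ell\le 2s-1$, then
\[
g(\ell):=\binom{\ell}{2}+\frac{2s+3-\ell}{2}\,(n-\ell)\le M(n).
\]
\end{proposition}

\begin{proof}
As $g$ is a convex quadratic in $\ell$, only the two endpoints need checking. There we have
\[
g(s+2)=\frac{(s+1)n}{2},\qquad g(2s-1)=N+2m-4s+5=L(2)-(3s-11)<L(2),
\]
and Proposition~\ref{prop:L} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (assuming Lemma~\ref{lem:key})}\label{sec:main}

We begin with connected graphs. The following bound is cruder than the connected bound in
\cite{DNYZ}, but it suffices for the exact result.

\begin{theorem}\label{thm:conn}
Every connected $F$-free graph $G$ with $n\ge 2s+2$ vertices satisfies $e(G)\le M(n)$.
\end{theorem}

\begin{proof}
Let $\ell$ be the circumference of $G$, so $\ell\le 2s$ by Observation~\ref{obs}. If $\ell=2s$,
use Lemma~\ref{lem:key}. If $\ell\le s+1$, use Theorem~\ref{thm:EG} and
Proposition~\ref{prop:L}(ii). So assume that $s+2\le\ell\le 2s-1$, and put $x=(2s+3-\ell)/2$.
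Then $2\le x\le s-1$.

Let $B$ be a block containing a cycle $C$ of length $\ell$, and let $p=|V(B)|$. A cycle of
length $\ell'$ in another block $B'$ shares at most one vertex with $C$. As $G$ is connected,
some path passes through all vertices of both cycles. Hence $\ell+\ell'-1\le 2s+1$, that is,
$\ell'\le 2s+2-\ell$. By Theorem~\ref{thm:EG}, $e(B')\le x(|V(B')|-1)$. Summing over all blocks
$B'\ne B$, bridges included, we get
\begin{equation}\label{eq:blocks}
e(G)\le e(B)+x(n-p).
\end{equation}

Next we check that
\begin{equation}\label{eq:B}
e(B)\le\max\Big\{\binom{\ell}{2}+x(p-\ell),\ h(p)\Big\}.
\end{equation}
This is clear if $p=\ell$. If $p>\ell$, apply Theorem~\ref{thm:Kop} to $B$ with $k=\ell+1$. The
first term there is
\[
h(p,\ell+1,2)=\binom{\ell-1}{2}+2(p-\ell+1)\le\binom{\ell}{2}+x(p-\ell).
\]
The second term is the size of $H(p,\ell+1,\lfloor\ell/2\rfloor)$. In this graph all edges but
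at most one meet a fixed set of $\lfloor\ell/2\rfloor\le s-1$ vertices. It is therefore
contained in $H(p,2s,s-1)$, and has at most $h(p)$ edges. This proves \eqref{eq:B}.

Since $x\le s-1$, we have $h(p)+x(n-p)\le h(n)$. Thus \eqref{eq:blocks}, \eqref{eq:B} and
Proposition~\ref{prop:g} give $e(G)\le\max\{g(\ell),h(n)\}\le M(n)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Write $f(j)=\ex(j,P_{2b+1})$, with $f(0)=0$. We must show that, for $n\ge 2s+2$,
\[
\ex(n,F)=\max\{N+f(n-2s-1),\ \ex(n,P_{2a+1}),\ h(n)\}.
\]

Each of the three terms is a lower bound. The disjoint union of $K_{2s+1}$ and a
$P_{2b+1}$-free graph is $F$-free, because both paths would have to lie in the clique. Every
$P_{2a+1}$-free graph is $F$-free. Finally, consider a path in
$H(n,2s,s-1)=K_{s-1}\vee(K_2\cup\overline K_{n-s-1})$ that uses $j$ vertices of $K_{s-1}$.
Deleting them leaves at most $j+1$ subpaths with at most one edge in total, so the path has at
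most $2j+2$ vertices. A copy of $F$ would thus need $a+b=s$ vertices of $K_{s-1}$, which is
impossible.

For the upper bound, note first that
\begin{equation}\label{eq:f}
f(j)\le f(j+1)\le f(j)+2b-1\qquad (j\ge0).
\end{equation}
The first inequality follows by adding an isolated vertex. For the second, delete an end of a
longest path in a $P_{2b+1}$-free graph; this vertex has degree at most $2b-1$.

Let $G$ be an $F$-free graph with $n$ vertices. If $G$ is $P_{2a+1}$-free, then
$e(G)\le\ex(n,P_{2a+1})$. Otherwise let $G_1$ be a component containing $P_{2a+1}$, and let
$p\ge 2a+1$ be its order. The rest of $G$ is $P_{2b+1}$-free, so $e(G)\le e(G_1)+f(n-p)$.

\medskip
\noindent{\bf Case 1.} $p\le 2s+1$.
\medskip

Here $e(G)\le\binom p2+f(n-p)$. Raising $p$ by one increases the first summand by $p\ge 2a+1$
and, by \eqref{eq:f}, decreases the second by at most $2b-1$. Raising $p$ up to $2s+1$ therefore
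gives $e(G)\le N+f(n-2s-1)$.

\medskip
\noindent{\bf Case 2.} $p\ge 2s+2$.
\medskip

By Theorem~\ref{thm:conn}, \eqref{eq:f} and the inequality $2b-1\le s-1$,
\[
e(G)\le\max\{N,h(p)\}+f(n-p)\le\max\{N+f(n-2s-1),\ h(n)\}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Let $C=v_0v_1\ldots v_{2s-1}v_0$ be any cycle of length $2s$ in $G$, with indices taken modulo
$2s$. Put $U=V(G)\setminus V(C)$, so that $|U|=m+1\ge2$ in the notation of
Definition~\ref{def:L}. By Observation~\ref{obs}, $G$ has no $P_{2s+2}$ and no cycle of length
$2s+1$.

The set $U$ is independent. Otherwise, by connectivity, some edge inside $U$ would have an end
with a neighbour on $C$, and we would obtain $P_{2s+2}$. So the neighbours of a vertex $u\in U$
cut $C$ into $d(u)\ge1$ edge-disjoint arcs, which we call the \emph{arcs of $u$}. No arc has
length $1$, since otherwise $u$ could be inserted into $C$. Call an arc \emph{short} if its
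length is $2$, and \emph{long} otherwise. The lengths add up to $2s$, so
\begin{equation}\label{eq:arcs}
d(u)\le s,\quad\text{and $u$ has at most $2(s-d(u))$ long arcs.}
\end{equation}

The first claim is the only step of this section that uses the absence of $F$, and not merely
the absence of $P_{2s+2}$.

\begin{claim}\label{cl:two}
If $u,w\in U$ are distinct and $d(u)\ge s-1$, then $d(w)\le s-3$.
\end{claim}

\begin{proof}
By \eqref{eq:arcs}, $u$ has at most two long arcs. So it has at least $s-3\ge 2b-3$ short arcs,
and these form at most two runs of consecutive arcs. One run contains at least $b-1$ arcs.
After shifting the indices, we may therefore assume that $u$ is adjacent to $v_0$ and
$v_{2b-2}$. We make three observations about $w$.
\begin{itemize}
\item It has no neighbour among $v_0,\ldots,v_{2b-2}$. Otherwise $w$ and the cycle
$uv_0\ldots v_{2b-2}u$ of length $2b\ge4$ would give a $P_{2b+1}$ disjoint from
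$v_{2b-1}\ldots v_{2s-1}$, which is a $P_{2a+1}$.
\item It is not adjacent to $v_{2b-1}$. Otherwise $wv_{2b-1}\ldots v_{2s-1}v_0\ldots v_{2b-2}u$
would be a $P_{2s+2}$.
\item It is adjacent to neither $v_{2b}$ nor $v_{2s-1}$. Otherwise $w$ would extend
$v_{2b}\ldots v_{2s-1}$ to a $P_{2a+1}$ disjoint from $uv_0\ldots v_{2b-1}$, which is a
$P_{2b+1}$.
\end{itemize}
Thus all neighbours of $w$ lie among the $2a-2$ vertices $v_{2b+1},\ldots,v_{2s-2}$. No two
neighbours are consecutive, so $d(w)\le a-1\le s-3$.
\end{proof}

Now choose $u\in U$ of largest degree $r$, and then $w\in U\setminus\{u\}$ of largest degree
$q$. Thus $1\le q\le r\le s$, and $q\le s-2$ by Claim~\ref{cl:two}. Let
\[
Z=\{u\}\cup\{v_{i+1}: uv_i\in E(G)\},\qquad\text{so that } |Z|=r+1\ge 2.
\]

\begin{claim}\label{cl:ore}
If $Y\subseteq Z$ and $|Y|\ge2$, then $\sum_{y\in Y}d(y)\le s|Y|$.
\end{claim}

\begin{proof}
By averaging over pairs, we may assume that $|Y|=2$. The two vertices of $Y$ are then the ends
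of a path with vertex set $V(C)\cup\{u\}$, of the form
\[
uv_iv_{i-1}\ldots v_{i+1}\qquad\text{or}\qquad
v_{i+1}v_{i+2}\ldots v_j\,u\,v_iv_{i-1}\ldots v_{j+1},
\]
where $v_i$ and $v_j$ are neighbours of $u$. Rename this path $y_0y_1\ldots y_{2s}$. It cannot
be extended, so it contains all neighbours of $y_0$ and $y_{2s}$. If $d(y_0)+d(y_{2s})>2s$, then
for some $k\in\{0,\ldots,2s-1\}$ both $y_0y_{k+1}$ and $y_ky_{2s}$ are edges. But then
$y_0\ldots y_ky_{2s}\ldots y_{k+1}y_0$ is a cycle of length $2s+1$, a contradiction.
\end{proof}

Put $\sigma=(r+1)s-\sum_{z\in Z}d(z)$, so $\sigma\ge0$ by Claim~\ref{cl:ore}. Exactly $2s-r$
vertices lie outside $Z\cup U$, and each of the $m$ vertices of $U\setminus\{u\}$ has degree at
most $q$. Hence
\[
e(G)\le\binom{2s-r}{2}+(r+1)s-\sigma+qm=N+qm-\frac{(r+1)(2s-r)+2\sigma}{2}.
\]
It remains to show that
\begin{equation}\label{eq:goal}
(r+1)(2s-r)+2\sigma\ge q(s+4)+4,
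\end{equation}
for then $e(G)\le L(q)\le M(n)$ by Proposition~\ref{prop:L}(i).

\medskip
\noindent{\bf Case 1.} $q\le s-3$.
\medskip

The sequence $(j+1)(2s-j)$, $j=0,1,\ldots,s$, is nondecreasing. Therefore
\[
(r+1)(2s-r)\ge(q+1)(2s-q)\ge(q+1)(s+3)\ge q(s+4)+6,
\]
and \eqref{eq:goal} holds.

\medskip
\noindent{\bf Case 2.} $q=s-2$.
\medskip

Claim~\ref{cl:two} forces $r=s-2$, and \eqref{eq:goal} simplifies to $2\sigma\ge s-2$. Let
$z\in Z$ be the middle vertex of a short arc of $u$. Replacing $z$ by $u$ in $C$ gives a cycle of
length $2s$ that avoids both $z$ and $w$. Claim~\ref{cl:two} holds for this cycle too, and
$d(w)=s-2$, so $d(z)\le s-2$.

By \eqref{eq:arcs}, at least $s-6$ arcs of $u$ are short. Counting $u$ itself, we can choose a
set $T\subseteq Z$ of exactly $t=\max\{1,s-5\}$ vertices, each of degree at most $s-2$. Since
$|Z\setminus T|=\min\{s-2,4\}\ge2$, Claim~\ref{cl:ore} applies to $Z\setminus T$ and yields
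$\sigma\ge2t$. Thus
\[
2\sigma\ge\max\{4,\,4s-20\}\ge s-2,
\]
where the first entry of the maximum serves for $s\le6$ and the second for $s\ge6$. This proves
\eqref{eq:goal}, and with it Lemma~\ref{lem:key}. \qed

\end{document}
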